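\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\mR}{\mathbb R}
\newcommand{\mE}{\mathbb E}
\newcommand{\mN}{\mathbb N}
\newcommand{\mS}{\mathbb S}
\newcommand{\bP}{\mathbf P}
\newcommand{\bB}{\mathbf B}
\newcommand{\cR}{\mathcal R}
\newcommand{\sF}{\mathscr F}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\mathrm{var}}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

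\begin{document}

\title{A short proof of the Euler--Maruyama rates for\\ $\alpha$-stable SDE with distributional drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hao and Wu obtained total variation rates for the mollified Euler scheme of an SDE driven by a symmetric non-degenerate $\alpha$-stable process, $\alpha\in(1,2)$, with drift in a Besov space of negative order. We give a short proof of their theorems, in a slightly stronger form. It rests on one elementary bound for the drift operator placed between two heat kernels, and it uses no Schauder estimate, paraproduct or Gronwall inequality.
\end{abstract}

\tableofcontents

\section{Introduction}

Noise can make a differential equation well posed even when its drift is only a distribution. For stable noise this has been studied in \cite{ABM20,CM22,KP22,HW23}, among other works. We are concerned with the time discretization of
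\begin{equation}\label{SDE}
\mathrm dX_t=b(X_t)\dif t+\mathrm dL_t,\qquad X_0=x\in\mR^d.
\end{equation}
Here $b\in\bB^{-\beta}_{\infty,\infty}$ with $0<\beta<\alpha-1$, and $L$ is a symmetric $\alpha$-stable process, $\alpha\in(1,2)$, with L\'evy measure
\[
\nu(A)=\int_0^\infty\!\!\int_{\mS^{d-1}}1_A(re)\,\Sigma(\mathrm de)\,\frac{\mathrm dr}{r^{1+\alpha}}
\]
for a finite symmetric measure $\Sigma$. The isotropic process corresponds to uniform $\Sigma$. The cylindrical process, whose coordinates are independent, corresponds to $\Sigma$ carried by the axes.

Weak rates for function-valued drifts and additive noise are proved in \cite{BJ20,FJM25,SH25}. For distributional drifts, isotropic noise and $\beta<\frac{\alpha-1}2$, Fitoussi, Issoglio and Menozzi \cite{FIM25} obtained the order $\frac{\alpha-1-2\beta}{\alpha}-\eps$ on densities, for a scheme regularized by the stable semigroup. Jourdain and Menozzi \cite{JM26} allow singular test functions. Both works use pointwise heat kernel bounds.

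Hao and Wu \cite{HW26} treated every non-degenerate $\Sigma$, and every $\beta<\alpha-1$ under a condition on $\dv b$. Their proof imports a Schauder estimate and a stability theorem from \cite{HW23}, where these are obtained by paraproduct calculus. It also uses the frequency-localized heat kernel bounds of \cite{CHZ20}.

We prove both main theorems of \cite{HW26} without those three inputs, by means of two observations.
\begin{itemize}
\item In the perturbation series of the semigroup, every occurrence of the drift stands between two heat kernels. One duality inequality bounds such a block in the supremum norm (Lemma~\ref{sandwich}). The gradient and stability estimates then both reduce to a Dirichlet integral.
\item The gradient estimate alone controls the discretization error. No H\"older regularity of the gradient is needed.
\end{itemize}

Several ingredients come from earlier work. The representation of the weak error through the Kolmogorov equation goes back to \cite{TT90}. The separation of the mollification and discretization errors follows \cite{HW26}, and our splitting of the latter is a variant of those in \cite{BJ20,HW26}. The perturbation series is classical; see \cite{BJ07} for stable processes and \cite{PZ20} for Brownian motion with distributional drift. Pairing the drift with a product of two kernels by Besov duality appears, with pointwise bounds, in \cite{Fi23,FIM25}. The divergence condition is exploited in \cite{HZ25,HW23} at the level of paraproducts; here it enters through one integration by parts.

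\subsection*{Conventions and notations}
We fix $T>0$ and put $\Theta:=(T,d,\alpha,\beta,\Sigma)$. We write $A\lesssim B$ for $A\le cB$, where $c$ depends only on the parameters of the statement being proved. The norm $\|\cdot\|_\infty$ is the supremum over all points, and $\|\cdot\|$ is the corresponding operator norm on bounded Borel functions. We abbreviate $\|\cdot\|_{\bB^{-\theta}_{\infty,\infty}}$ to $\|\cdot\|_{-\theta}$. The norm $\|\mu\|_\var$ is the supremum of $|\mu(\varphi)|$ over $\|\varphi\|_\infty\le1$; it suffices to take $\varphi\in C_b^\infty$.

\subsection*{Organization of the paper}
Section~\ref{S2} describes the scheme and the idea of the proof, and Section~\ref{S3} states the results. Section~\ref{S4} contains the elementary estimates. The theorems are proved in Section~\ref{S5}.

\section{Problem statement}\label{S2}

Fix a probability density $\phi\in C_c^\infty(\mR^d)$. For real $m\ge1$ put $\phi_m:=m^d\phi(m\,\cdot)$ and $b_m:=b*\phi_m$. With $\pi_n(s):=\lfloor ns\rfloor/n$, the mollified equation and its Euler scheme are
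\[
X^m_t=x+\int_0^tb_m(X^m_s)\dif s+L_t,\qquad
X^{m,n}_t=x+\int_0^tb_m(X^{m,n}_{\pi_n(s)})\dif s+L_t .
\]
We denote the laws of $X_t$, $X^m_t$ and $X^{m,n}_t$ by $\bP(t)$, $\bP_m(t)$ and $\bP_{m,n}(t)$.

The norm $\|b_m\|_{-\beta}$ stays bounded, while $\|b_m\|_\infty$ may grow like $m^\beta$. A polynomial rate therefore requires estimates that depend only polynomially on $\|b_m\|_\infty$.

Let $P_t$ be the semigroup of $L$ and $B:=b_m\cdot\nabla$. The semigroup of $X^m$ is a sum of time integrals of products, which we regroup as
\begin{equation}\label{group}
P_{s_0}BP_{s_1}\cdots BP_{s_k}
=P_{s_0/2}\,\big(P_{s_0/2}BP_{s_1/2}\big)\cdots\big(P_{s_{k-1}/2}BP_{s_k/2}\big)\,P_{s_k/2}.
\end{equation}
In each bracket the drift is tested against a function that is smooth at the scale of the two neighbouring times, so only $\|b_m\|_{-\beta}$ is seen. Each time $s_i$ pays for one gradient and at most two drifts, which gives the singularity $s_i^{-(1+2\beta)/\alpha}$. This is integrable when $\beta<\frac{\alpha-1}2$. If $\dv b$ is controlled, each drift can be charged to its left neighbour alone, and the condition becomes $\beta<\alpha-1$.

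\section{Main results}\label{S3}

The noise is assumed to be non-degenerate:

\medskip\noindent
\textbf{(ND)} $\int_{\mS^{d-1}}|e\cdot e_0|\,\Sigma(\mathrm de)>0$ for every $e_0\in\mS^{d-1}$.

\medskip\noindent
We treat two cases together, using an index $\iota\in\{0,1\}$ and a norm $[\,\cdot\,]_\theta$ on vector fields:
\begin{equation}\label{cases}
\begin{array}{llll}
\text{(i)}&0<\beta<\frac{\alpha-1}2,&\iota:=1,&[f]_\theta:=\|f\|_{-\theta};\\[3pt]
\text{(ii)}&0<\beta<\alpha-1,&\iota:=0,&[f]_\theta:=\|f\|_{-\theta}+\|\dv f\|_{-\theta}.
\end{array}
\end{equation}
In both cases we assume $[b]_\beta<\infty$ and put $\theta_*:=\alpha-1-\iota\beta\in(\beta,1)$.

\begin{definition}[Weak solutions]\label{def}
A weak solution of \eqref{SDE} is a c\`adl\`ag adapted pair $(X,L)$ on a stochastic basis with the following properties. The process $L$ is an $(\sF_t)$-stable process with L\'evy measure $\nu$, and $X_t=x+A_t+L_t$, where $A_t$ is the $L^2(\Omega)$-limit of $\int_0^tb_k(X_s)\dif s$ as $k\to\infty$ in $\mN$.

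The solution is \emph{of class $\eta$} if there is $C$ such that, for all $0\le s<t\le T$ and all bounded Borel $F$ that are continuous in space,
\begin{equation}\label{Krylov}
\Big\|\int_s^tF(r,X_r)\dif r\Big\|_{L^2(\Omega)}\le C(t-s)^{1-\eta/\alpha}\sup_{r\in[s,t]}\|F(r)\|_{-\eta}.
\end{equation}
\end{definition}

The solution approximated in \cite{HW26} is the one provided by the well-posedness theorem of \cite{HW23}: \emph{if $[b]_\beta<\infty$ in either case of \eqref{cases}, then \eqref{SDE} has a weak solution of class $\beta$, unique in law.}

\begin{remark}\label{class}
This solution is of class $\eta$ for every $\eta\in(\beta,\frac{\alpha-1}{1+\iota})$. Indeed, the same theorem applies with $\eta$ in place of $\beta$, and class $\eta$ implies class $\beta$. For the latter, write $F=F*\phi_m+(F-F*\phi_m)$ with $m=(T/(t-s))^{1/\alpha}$ and use \eqref{moll} below.

We quote \cite{HW23} only to say which process is being approximated. Property \eqref{Krylov} serves to identify $\bP(t)$ as the limit of $\bP_m(t)$, and its constant enters none of our rates.
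\end{remark}

\subsection{Quantitative estimates for bounded drift}

For bounded Borel $b$, equation \eqref{SDE} has its classical meaning. Let $\bP(t)$ be the time marginal of any weak solution in that sense, and let $\bP_n(t)$ be the law of
\[
X^n_t=x+\int_0^tb(X^n_{\pi_n(s)})\dif s+L_t .
\]

\begin{theorem}[Bounded drift]\label{thmA}
In either case of \eqref{cases}, let $b$ be bounded and Borel with $[b]_\beta\le N$. There is $c=c(\Theta,N)$ such that for all $n\in\mN$ and $t\in(0,T]$,
\[
\|\bP(t)-\bP_n(t)\|_\var\le c\,\big(\|b\|_\infty+\|b\|_\infty^2\big)\,n^{-\frac{\alpha-1}\alpha}.
\]
\end{theorem}

This contains \cite[Theorem 3.4]{HW26}, where the bound is
\[
c\big(\|b\|_\infty^{1+\delta}n^{-\delta}+\|b\|_\infty n^{-\delta/\alpha}+\|b\|_\infty^2n^{-\frac{\alpha-1}\alpha}\big),\qquad 0<\delta\le\alpha-1-\beta .
\]

\subsection{Convergence rates for distributional drift}

\begin{theorem}[Distributional drift]\label{thmB}
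In either case of \eqref{cases}, let $[b]_\beta\le N$. Let $X$ be a weak solution of class $\eta$ for some $\eta\in(\beta,\frac{\alpha-1}{1+\iota})$. For every $\theta\in[\beta,\theta_*)$ there is $c=c(\Theta,\theta,\phi,N)$ such that for all $m\ge1$, $n\in\mN$ and $t\in(0,T]$,
\begin{equation}\label{main}
\|\bP(t)-\bP_{m,n}(t)\|_\var\le c\Big(m^{2\beta}n^{-\frac{\alpha-1}\alpha}+t^{\frac{\alpha-1-\theta}\alpha}m^{-(\theta-\beta)}\Big).
\end{equation}
\end{theorem}

By Remark~\ref{class}, this applies to the solution of \cite{HW23}. It yields the main theorem of Hao and Wu.

\begin{corollary}[{\cite[Theorem 3.6]{HW26}}]\label{cor}
Let $m=n^\gamma$ and $\eps>0$. The following bounds hold for all $n\in\mN$ and $t\in(0,T]$, with $c$ depending only on $\Theta,\eps,\gamma,\phi,[b]_\beta$ and, in (i), on $\theta$.
\begin{itemize}
\item[(i)] If $\beta<\frac{\alpha-1}2$, $b\in\bB^{-\beta}_{\infty,\infty}$, $0<\gamma<\frac{\alpha-1}{2\alpha\beta}$ and $\beta<\theta<\alpha-1-\beta$, then
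\[
\|\bP(t)-\bP_{m,n}(t)\|_\var\le c\Big(n^{-\frac{\alpha-1}\alpha+\beta(\gamma+\gamma\vee\frac1\alpha)}+t^{\frac{\alpha-1-2\theta-\eps}\alpha}n^{-\gamma(\theta-\beta)}\Big).
\]
\item[(ii)] If $\frac{\alpha-1}2\le\beta<\alpha-1$, $b,\dv b\in\bB^{-\beta}_{\infty,\infty}$ and $0<\gamma<\frac{\alpha-1-\beta}{\alpha\beta}$, then
\[
\|\bP(t)-\bP_{m,n}(t)\|_\var\le c\Big(n^{-\frac{\alpha-1}\alpha+\beta(\gamma+\frac1\alpha)}+n^{-\gamma(\alpha-1-\beta)+\eps}\Big).
\]
\end{itemize}
\end{corollary}

\begin{proof}
For (i), use $2\gamma\le\gamma+\gamma\vee\frac1\alpha$ and $t^{(\theta+\eps)/\alpha}\le T^{(\theta+\eps)/\alpha}$ in \eqref{main}. In (ii) the assumptions force $\gamma<\frac1\alpha$, so $2\gamma\le\gamma+\frac1\alpha$. Take $\theta=\beta\vee(\alpha-1-\eps/\gamma)$.
\end{proof}

\begin{example}
The power of $t$ in \eqref{main} is positive, so the following rates are uniform on $(0,T]$. In case (i), $m=n^{1/\alpha}$ gives every order below $\frac{\alpha-1-2\beta}\alpha$. In case (ii), $\gamma=\frac{\alpha-1}{\alpha(\alpha-1+\beta)}$ gives every order below $\frac{(\alpha-1)(\alpha-1-\beta)}{\alpha(\alpha-1+\beta)}$. Optimizing Corollary~\ref{cor}(ii) gives the smaller threshold $\frac{(\alpha-1-\beta)^2}{\alpha(\alpha-1)}$.
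\end{example}

\section{Preliminaries}\label{S4}

Throughout, $R:=2\vee T^{1/\alpha}$ is an upper bound for the length scales that occur.

\subsection{Besov spaces}

Let $\chi$ be smooth and radial, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge\frac32$. Let $\cR_{-1}$ be the Fourier multiplier $\chi(2\xi)$, and for $j\ge0$ let $\cR_j$ be the multiplier $\chi(2^{-j}\xi)-\chi(2^{1-j}\xi)$. By definition,
\[
\|f\|_{-\theta}=\sup_{j\ge-1}2^{-\theta j}\|\cR_jf\|_\infty .
\]
The kernel $q_j$ of $\cR_j$ is a Schwartz function, with mean zero if $j\ge0$. By scaling, $\|\nabla^iq_j\|_1\lesssim2^{ij}$ and $\int|y||q_j(y)|\dif y\lesssim2^{-j}$. With $\widetilde\cR_j:=\cR_{j-1}+\cR_j+\cR_{j+1}$ and $\cR_{-2}:=0$, we have $\cR_j=\widetilde\cR_j\cR_j$. In particular $\|\nabla\cR_jf\|_\infty\lesssim2^j\|\cR_jf\|_\infty$.

\begin{lemma}\label{dual}
For $\theta\in(0,1)$, $\ell\in(0,R]$ and every Schwartz function $g$,
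\begin{equation}\label{pair}
|\langle f,g\rangle|\lesssim\|f\|_{-\theta}\,\ell^{-\theta}\big(\|g\|_1+\ell\|\nabla g\|_1\big).
\end{equation}
Moreover, for $0<\beta\le\theta<1$ and $m\ge1$,
\begin{equation}\label{moll}
\|f*\phi_m\|_\infty\lesssim m^\beta\|f\|_{-\beta},\quad
\|f*\phi_m\|_{-\beta}\le\|f\|_{-\beta},\quad
\|f-f*\phi_m\|_{-\theta}\lesssim m^{\beta-\theta}\|f\|_{-\beta}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\langle f,g\rangle=\sum_j\langle\cR_jf,\widetilde\cR_jg\rangle$ and choose an integer $J\ge0$ with $2^J$ comparable to $1/\ell$. For $j\le J$ use $\|\widetilde\cR_jg\|_1\lesssim\|g\|_1$. For $j>J$ the kernel has mean zero, so $\|\widetilde\cR_jg\|_1\lesssim2^{-j}\|\nabla g\|_1$. Summing the two geometric series gives \eqref{pair}.

The first bound in \eqref{moll} is \eqref{pair} with $g=\phi_m(y-\cdot)$ and $\ell=1/m$. The second holds because $\|\phi_m\|_1=1$. The third follows from $\|\cR_j(f-f*\phi_m)\|_\infty\lesssim(1\wedge2^j/m)\|\cR_jf\|_\infty$.
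\end{proof}

If $f$ is a bounded function, or the divergence of a bounded vector field, then \eqref{pair} extends by density to all $g\in W^{1,1}$. Since $\dv$ commutes with convolution, the last two bounds in \eqref{moll} also hold for the norms $[\,\cdot\,]$.

\subsection{$\alpha$-stable processes}

The variable $L_t$ has a smooth density $p_t$, and $P_tf=p_t*f$. We use the standard bounds
\begin{equation}\label{heat}
\|\nabla^ip_t\|_1\lesssim t^{-i/\alpha}\quad(i=0,1,2),\qquad \mE|L_t|\lesssim t^{1/\alpha},\qquad\mE(1\wedge|L_t|^2)\lesssim t .
\end{equation}
Here is the usual argument (cf.\ \cite{SSW12}). Split $L$ into its jumps of size at most one and the others. The exponent $\int_{|z|\le1}(1-\cos\xi\cdot z)\,\nu(\mathrm dz)$ of the first part is smooth, with derivatives of polynomial growth, and by (ND) it is at least $c|\xi|^\alpha-C$. Hence $p_1$ is a Schwartz function convolved with a probability measure. The second part is integrable because $\alpha>1$. Scaling gives the first two bounds. For the third, add the variance of the small jumps to the probability of a large jump before time $t$.

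\begin{lemma}[Duhamel's formula]
Let $Y_t=x+\int_0^ta_s\dif s+L_t$, with $a$ bounded and progressively measurable. For every bounded Borel $f$,
\begin{equation}\label{Duh}
\mE f(Y_t)=P_tf(x)+\int_0^t\mE\big[a_s\cdot\nabla P_{t-s}f(Y_s)\big]\dif s .
\end{equation}
\end{lemma}

\begin{proof}
For $f\in C_b^\infty$ this is It\^o's formula for $s\mapsto P_{t-s}f(Y_s)$. By \eqref{heat}, both sides are integrals of $f$ against finite signed measures, so they agree for all bounded Borel $f$.
\end{proof}

\subsection{Heat-kernel estimates}

The next lemma is the only point where the two cases in \eqref{cases} need different arguments.

\begin{lemma}\label{sandwich}
Let $\theta\in(0,1)$, $\ell\in(0,R]$, $s\in(0,T]$ and $\rho:=s^{1/\alpha}$. Let $q$ be smooth with $\|\nabla^iq\|_1\lesssim\ell^{-i}$ for $i=0,1,2$. For every bounded Borel vector field $f$ and bounded Borel function $g$,
\[
\|q*(f\cdot\nabla P_sg)\|_\infty\lesssim[f]_\theta\;\rho^{-1}\ell^{-\theta}\,(1\vee\ell/\rho)^{\iota\theta}\,\|g\|_\infty .
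\]
\end{lemma}

\begin{proof}
Assume $\|g\|_\infty\le1$ and put $v:=P_sg$, so that $\|\nabla^iv\|_\infty\lesssim\rho^{-i}$ for $i\le2$. Fix $y$ and put $w:=q(y-\cdot)$. We must bound $I:=\int w\,f\cdot\nabla v$. Applying \eqref{pair} to $w\nabla v$ at the scale $\ell\wedge\rho$ gives
\[
|I|\lesssim\|f\|_{-\theta}\,\rho^{-1}(\ell\wedge\rho)^{-\theta}.
\]
This is the claim if $\iota=1$ or if $\ell\le\rho$. If $\iota=0$ and $\rho<\ell$, write
\[
I=-\langle\dv f,wv\rangle-\langle f,v\nabla w\rangle
\]
and apply \eqref{pair} to both terms at the scale $\rho$. Since $\ell\le R$ and $\theta<1$,
\[
|I|\lesssim[f]_\theta\,(1+\ell^{-1})\rho^{-\theta}\lesssim[f]_\theta\,\ell^{-1}\rho^{-\theta}\le[f]_\theta\,\rho^{-1}\ell^{-\theta}.\qedhere
\]
\end{proof}

Write $B_f:=f\cdot\nabla$. Taking $q=p_{t\sigma/2}$ and $s=t\sigma'/2$, we get for $t\le T$ and $\sigma,\sigma'\in(0,1]$,
\begin{equation}\label{block}
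t\,\|P_{t\sigma/2}B_fP_{t\sigma'/2}\|\lesssim[f]_\theta\;t^{\frac{\alpha-1-\theta}\alpha}\,\sigma^{-\frac\theta\alpha}\,(\sigma')^{-\frac{1+\iota\theta}\alpha}.
\end{equation}
Taking $q=q_j$ and $\ell=2^{-j}$, we get
\begin{equation}\label{prod}
\|B_fP_sg\|_{-\theta}\lesssim[f]_\theta\;s^{-\frac{1+\iota\theta}\alpha}\|g\|_\infty .
\end{equation}

\section{Weak convergence rates}\label{S5}

\subsection{The perturbation series}

Let $b$ and $\varphi$ be bounded and Borel, with $\|\varphi\|_\infty\le1$. Define $u_t:=\sum_{k\ge0}u^{(k)}_t$, where
\[
u^{(0)}_t:=P_t\varphi,\qquad u^{(k+1)}_t:=\int_0^tP_{t-s}B_bu^{(k)}_s\dif s .
\]
Let $\Delta_k:=\{\sigma\in(0,1]^{k+1}:\sigma_0+\dots+\sigma_k=1\}$, with the measure $\mathrm d\sigma_1\cdots\mathrm d\sigma_k$ (a unit mass if $k=0$). Then
\begin{equation}\label{series}
u_t^{(k)}=t^k\int_{\Delta_k}P_{t\sigma_0}B_bP_{t\sigma_1}\cdots B_bP_{t\sigma_k}\varphi\dif\sigma .
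\end{equation}
We write $\tilde u$ for the same series built from another drift $\tilde b$.

\begin{proposition}\label{key}
Let $b,\tilde b,f$ be bounded Borel vector fields with $[b]_\beta,[\tilde b]_\beta\le N$, and let $\theta\in[\beta,\theta_*)$. For $t\in(0,T]$ the series converges in $C^1_b$, and
\begin{equation}\label{mild}
u_t=P_t\varphi+\int_0^tP_{t-s}(b\cdot\nabla u_s)\dif s .
\end{equation}
Moreover, with constants depending only on $\Theta$, $\theta$ and $N$,
\begin{align}
\|\nabla u_t\|_\infty&\lesssim t^{-1/\alpha},\label{grad}\\
\|u_t-\tilde u_t\|_\infty&\lesssim t^{\frac{\alpha-1-\theta}\alpha}\,[b-\tilde b]_\theta,\label{stab}\\
\|f\cdot\nabla u_t\|_{-\theta}&\lesssim t^{-\frac{1+\iota\theta}\alpha}\,[f]_\theta .\label{neg}
\end{align}
\end{proposition}

\begin{proof}
Take bounded vector fields $f_1,\dots,f_k$ and exponents $\theta_1,\dots,\theta_k\in\{\beta,\theta\}$. Put
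\[
W:=P_{t\sigma_0/2}B_{f_1}P_{t\sigma_1}\cdots B_{f_k}P_{t\sigma_k}.
\]
Grouping the factors as in \eqref{group} and using \eqref{block}, we obtain
\begin{equation}\label{chain}
t^k\|W\|\le\prod_{i=1}^k\Big(c\,[f_i]_{\theta_i}\;t^{\frac{\alpha-1-\theta_i}\alpha}\,\sigma_{i-1}^{-\frac{\theta_i}\alpha}\,\sigma_i^{-\frac{1+\iota\theta_i}\alpha}\Big).
\end{equation}
The integrand in \eqref{series} is $P_{t\sigma_0/2}W\varphi$ with all $f_i=b$. We apply \eqref{chain} in three ways.
\begin{itemize}
\item For \eqref{grad}, take all $\theta_i=\beta$. The remaining factor $\nabla P_{t\sigma_0/2}$ costs $c(t\sigma_0)^{-1/\alpha}$.
\item For \eqref{neg}, take all $\theta_i=\beta$. By \eqref{prod}, the factor $B_fP_{t\sigma_0/2}$ costs $c[f]_\theta(t\sigma_0)^{-(1+\iota\theta)/\alpha}$.
\item For \eqref{stab}, telescope $u^{(k)}_t-\tilde u^{(k)}_t$ into $k$ terms. In each term one $f_i$ equals $b-\tilde b$ and the others equal $b$ or $\tilde b$. Give the exponent $\theta$ to that one and $\beta$ to the others. The factor $P_{t\sigma_0/2}$ is a contraction.
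\end{itemize}
In each application the exponent $\theta$ is used at most once, and $\iota\theta+\beta\le\iota\beta+\theta$. So every $\sigma_i$ appears with a singularity of order at most
\[
\frac{1+\iota\beta+\theta}{\alpha}=1-\kappa,\qquad\kappa:=\frac{\theta_*-\theta}\alpha>0 .
\]
Dirichlet's integral is
\[
\int_{\Delta_k}\prod_{i=0}^k\sigma_i^{\kappa-1}\dif\sigma=\frac{\Gamma(\kappa)^{k+1}}{\Gamma((k+1)\kappa)}=:d_k ,
\]
and each drift with exponent $\beta$ contributes at most $cNT^{(\alpha-1-\beta)/\alpha}$. Hence, in each of \eqref{grad}--\eqref{neg}, the contribution of the $k$-th term is at most $(k+1)C^{k+1}d_k$ times the right-hand side, with $C=C(\Theta,\theta,N)$.

These numbers are summable by Stirling's formula, which proves the three bounds. Likewise $\|u_t^{(k)}\|_\infty\le C^kd_k$, so the series converges in $C^1_b$. Summing the recursion for $u^{(k)}$ gives \eqref{mild}.
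\end{proof}

\begin{lemma}[Error identity]
Let $b$ be as in Proposition~\ref{key} and $Y$ as in \eqref{Duh}. Then
\begin{equation}\label{id}
\mE\varphi(Y_t)-u_t(x)=\int_0^t\mE\big[(a_r-b(Y_r))\cdot\nabla u_{t-r}(Y_r)\big]\dif r .
\end{equation}
In particular, $u_t(x)=\mE\varphi(X_t)$ for every weak solution $X$ of the equation with the bounded drift $b$.
\end{lemma}

\begin{proof}
Put $f_r:=b\cdot\nabla u_{t-r}$. By \eqref{mild}, $u_{t-s}=P_{t-s}\varphi+\int_s^tP_{r-s}f_r\dif r$. Apply \eqref{Duh} to $f_r$ at time $r$, integrate over $r\in(0,t)$, and add \eqref{Duh} for $\varphi$ at time $t$. By Fubini's theorem, which is justified by \eqref{heat} and \eqref{grad},
\[
\mE\varphi(Y_t)+\int_0^t\mE f_r(Y_r)\dif r=u_t(x)+\int_0^t\mE\big[a_s\cdot\nabla u_{t-s}(Y_s)\big]\dif s .\qedhere
\]
\end{proof}

\subsection{Euler's scheme for SDE with bounded drift}

\begin{proof}[Proof of Theorem~\ref{thmA}]
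Put $h:=1/n$, $M:=\|b\|_\infty$, $D_\tau:=P_\tau-I$ and $g_r:=\nabla u_{t-r}$. By \eqref{grad} with $\theta=\beta$, we have $\|g_r\|_\infty\lesssim(t-r)^{-1/\alpha}$. By \eqref{id}, the quantity to be estimated is
\[
\mathcal E:=\mE\varphi(X^n_t)-\mE\varphi(X_t)=\int_0^t\mE\big[(b(X^n_{\pi_n(r)})-b(X^n_r))\cdot g_r(X^n_r)\big]\dif r .
\]

\noindent\textbf{(Step 1)} Fix $r$ off the grid and put $\tau=\tau_r:=r-\pi_n(r)$. Given $X^n_{\pi_n(r)}=y$, the variable $X^n_r$ has density $p_\tau(\cdot-y-\tau b(y))$. Its $L^1$-distance from $p_\tau(\cdot-y)$ is at most $\tau M\|\nabla p_\tau\|_1\lesssim Mh^{1-1/\alpha}$. Up to an error $cM^2h^{1-1/\alpha}\|g_r\|_\infty$, the conditional expectation of the integrand is therefore
\[
b(y)\cdot P_\tau g_r(y)-P_\tau(b\cdot g_r)(y)=b(y)\cdot D_\tau g_r(y)-D_\tau(b\cdot g_r)(y).
\]
Consequently,
\begin{equation}\label{split}
|\mathcal E|\lesssim M^2h^{1-1/\alpha}+M\int_0^t\|D_{\tau_r}g_r\|_\infty\dif r+\int_0^t\big|\mE\,D_{\tau_r}(b\cdot g_r)(X^n_{\pi_n(r)})\big|\dif r .
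\end{equation}

\noindent\textbf{(Step 2)} Put $\omega(s):=1\wedge(h/s)^{1/\alpha}$, with $\omega(0):=1$, and $\lambda(s):=s^{-1/\alpha}\omega(s)$. For $\tau\le h$, the bounds \eqref{heat} and the semigroup property give
\[
\|D_\tau P_s\|\le2\wedge\big(\mE|L_\tau|\,\|\nabla p_s\|_1\big)\lesssim\omega(s),\qquad\|D_\tau\nabla P_s\|\lesssim\lambda(s).
\]
Since $\frac1\alpha<1<\frac2\alpha$, we have $\int_0^\infty\lambda(s)\dif s=c\,h^{1-1/\alpha}$.

Applying $D_{\tau_r}\nabla$ to \eqref{mild} and using \eqref{grad}, we get
\[
\|D_{\tau_r}g_r\|_\infty\lesssim\lambda(t-r)+M\int_0^{t-r}\lambda(t-r-s)\,s^{-1/\alpha}\dif s .
\]
By Fubini's theorem, the first integral in \eqref{split} is $\lesssim(1+M)h^{1-1/\alpha}$.

The operator $D_\tau$ commutes with $P_s$ and $\nabla$. So \eqref{Duh}, applied to $D_\tau f$, gives for every bounded Borel $f$
\[
|\mE\,D_\tau f(X^n_s)|\lesssim\big(\omega(s)+Mh^{1-1/\alpha}\big)\|f\|_\infty .
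\]
If $r<h$ then $\omega(r)=1$, and if $r\ge h$ then $\pi_n(r)\ge r/2$. Hence $\omega(\pi_n(r))\lesssim\omega(r)\le(h/r)^{1-1/\alpha}$, where we used $0<1-\frac1\alpha<\frac1\alpha$. The second integral in \eqref{split} is thus
\[
\lesssim Mh^{1-1/\alpha}\int_0^t\big(r^{\frac1\alpha-1}+M\big)(t-r)^{-\frac1\alpha}\dif r\lesssim M(1+M)h^{1-1/\alpha}.
\]
Altogether $|\mathcal E|\lesssim(M+M^2)h^{1-1/\alpha}$, uniformly in $\|\varphi\|_\infty\le1$.
\end{proof}

\subsection{Euler's scheme for SDE with distributional drift}

It remains to check that the solution of Definition~\ref{def} is the limit of the mollified ones. Only a qualitative statement is needed.

\begin{lemma}\label{limit}
Let $b$ and $X$ be as in Theorem~\ref{thmB}. Then $\mE\varphi(X^m_t)\to\mE\varphi(X_t)$ as $m\to\infty$, for all $\varphi\in C_b^\infty$ and $t\in(0,T]$.
\end{lemma}

\begin{proof}
Assume $\|\varphi\|_\infty\le1$. Fix $m$, and let $u$ be the series for the drift $b_m\in C_b^\infty$. The noise is additive, so all derivatives of $X^m_s$ in its initial point have deterministic bounds on $[0,T]$. Since $u_s$ is the expectation of $\varphi(X^m_s)$, the same is true of $u_s$. By \eqref{mild},
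\[
u_{s'}-u_s=(P_{s'-s}-I)u_s+\int_s^{s'}P_{s'-r}(b_m\cdot\nabla u_r)\dif r .
\]
Together with \eqref{heat}, this shows that $\nabla u$ is bounded, Lipschitz in space and $\frac12$-H\"older in time, with constants depending on $m$ and $\varphi$.

\medskip\noindent\textbf{(Step 1)} Put $A^k_s:=\int_0^sb_k(X_r)\dif r$ and $Y^k:=x+A^k+L$. We regard processes as $L^2(\Omega)$-valued paths. By \eqref{Krylov}, the $A^k$ are bounded in $C^{1-\eta/\alpha}$, and $\eta/\alpha<\frac12$. Therefore $A^k\to A$ uniformly, and $A\in C^{1-\eta/\alpha}$.

It follows that
\[
G^k_s:=\nabla u_{t-s}(Y^k_s)-\nabla u_{t-s}(X_s)
\]
tends to $0$ uniformly. By the last bound in \eqref{heat}, $G^k$ is bounded in $C^{1/2}$. So $G^k\to0$ in $C^\zeta$ for any fixed $\zeta\in(\frac\eta\alpha,\frac12)$. As $\zeta+1-\frac\eta\alpha>1$, Young's inequality \cite{Yo36} gives
\[
\Big|\mE\int_0^tG^k_s\cdot\mathrm dA^k_s\Big|\lesssim\|G^k\|_{C^\zeta}\|A^k\|_{C^{1-\eta/\alpha}}\longrightarrow0 .
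\]
(In this $L^2(\Omega)$-valued form, the inequality follows by applying Cauchy--Schwarz to the differences of successive dyadic Riemann sums.)

Now apply \eqref{id} to $Y^k$, with $a_s=b_k(X_s)$ and the drift $b_m$. The last display allows us to replace $Y^k$ by $X$ in the term containing $b_k$. Bounded convergence does the same in the other terms. Hence
\begin{equation}\label{idX}
\mE\varphi(X_t)-\mE\varphi(X^m_t)=\lim_{k\to\infty}\mE\int_0^t\big((b_k-b_m)\cdot\nabla u_{t-s}\big)(X_s)\dif s .
\end{equation}

\noindent\textbf{(Step 2)} Note that $\eta<\theta_*$. For $k\ge m$, \eqref{neg} and \eqref{moll} give
\[
\|(b_k-b_m)\cdot\nabla u_{t-s}\|_{-\eta}\lesssim m^{\beta-\eta}(t-s)^{-\frac{1+\iota\eta}\alpha},
\]
with a constant independent of $k$ and $m$. Apply \eqref{Krylov} on each interval $[t-2^{-j}t,\,t-2^{-j-1}t]$, $j\ge0$. The absolute value of \eqref{idX} is then at most a constant times
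\[
m^{\beta-\eta}\sum_{j\ge0}(2^{-j}t)^{\frac{\alpha-1-(1+\iota)\eta}\alpha}.
\]
The sum is finite because $(1+\iota)\eta<\alpha-1$, and $m^{\beta-\eta}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By \eqref{moll}, $[b_m]_\beta\le N$ and $\|b_m\|_\infty\lesssim m^\beta$. Theorem~\ref{thmA} therefore gives
\[
\|\bP_m(t)-\bP_{m,n}(t)\|_\var\lesssim m^{2\beta}n^{-\frac{\alpha-1}\alpha}.
\]
Let $\varphi\in C_b^\infty$ with $\|\varphi\|_\infty\le1$, and let $k\ge m$. By \eqref{id}, \eqref{stab} and \eqref{moll},
\[
|\mE\varphi(X^k_t)-\mE\varphi(X^m_t)|\lesssim t^{\frac{\alpha-1-\theta}\alpha}[b_k-b_m]_\theta\lesssim t^{\frac{\alpha-1-\theta}\alpha}m^{-(\theta-\beta)}.
\]
Let $k\to\infty$ using Lemma~\ref{limit}, and take the supremum over $\varphi$. This bounds $\|\bP(t)-\bP_m(t)\|_\var$ by the same quantity, and the triangle inequality gives \eqref{main}.
\end{proof}

\end{document}
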